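\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{\bf The Ideal of the Odeco Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
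\maketitle

\begin{abstract}
Robeva conjectured that certain quadrics generate the prime ideal of the variety of orthogonally decomposable symmetric tensors of order $d$ in $n$ variables, and proved this for $n=2$. We show that for $d\geq4$ the conjecture is true if and only if $n\leq3$, or $n\leq5$ and $d\leq7$. For $d=3$ we prove it for $n\leq6$. In all these positive cases the coordinate ring is Cohen--Macaulay. Together with the known counterexamples for cubics, this decides the conjecture for all but five pairs $(n,d)$.
\end{abstract}

\section{Introduction}
Real symmetric matrices can be diagonalized in a common orthonormal basis exactly when they commute. Applied to the slices of a tensor, this criterion gives quadratic equations for orthogonal decomposability. This paper is about the ideal that they generate.

Let $V=\C^n$ carry the standard bilinear form $(x,y)$, and let $d\geq3$. We view a symmetric tensor of order $d$ as a linear form $T$ on $S^dV$, and write $v^d$ for the tensor $x_1\cdots x_d\mapsto\prod(v,x_i)$. The tensor $T$ is {\em odeco} if $T=\sum\lambda_iv_i^d$ for an orthonormal basis $v_1,\dots,v_n$. The {\em odeco variety} $Y=Y_{n,d}$ is the Zariski closure of the set of such tensors. Real and complex decompositions give the same closure.

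The {\em slices} of $T$ are the symmetric operators $T_e$, for $e\in S^{d-2}V$, defined by $(T_ex,y)=T(exy)$. Let $R$ be the coordinate ring of the space of tensors. Let $I\subset R$ be generated by the entries of the commutators $[T_e,T_{e'}]$, and let $X=X_{n,d}$ be the scheme it defines. These generators say that $(T_ex,T_{e'}y)=(T_ey,T_{e'}x)$, that is, the contraction of $T$ with itself is symmetric. Thus $I$ is the ideal introduced by Robeva \cite{Rob}.

\bigskip
\noindent\textbf{Question 1.} \textit{For which $n$ and $d$ is $Y$ the zero set of $I$?}

\bigskip
\noindent\textbf{Question 2.} \textit{For which $n$ and $d$ is $I$ the prime ideal of $Y$?}
\bigskip

Conjecture 3.2 of \cite{Rob} predicts that both properties always hold. The following theorem answers both questions for every $d\geq4$, and for every $n\leq6$.

\begin{theorem}\label{main}
Let $d\geq3$.
\begin{enumerate}
\item Suppose that $n\leq3$, or that $n\leq5$ and $d\leq7$, or that $(n,d)=(6,3)$. Then $I$ is the prime ideal of $Y$, and $R/I$ is Cohen--Macaulay.
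\item Suppose that $n\geq4$ and $d\geq8$, or that $n\geq6$ and $d\geq4$. Then the zero set of $I$ is strictly larger than $Y$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:slices} we prove part (2), bound the dimension of $X$, and show that for $n=5$ the ideals $I$ and $I(Y)$ agree up to degree five. In Section \ref{sec:complex} we construct a free complex that controls the higher degrees. Section \ref{sec:odeco} deduces part (1). First we recall what was known and collect the tools we need.

\subsection{Earlier work}
Robeva proved her conjecture for $n=2$ \cite[Theorem 3.6]{Rob} and checked $(n,d)=(3,3),(3,4)$ by computer. We use two further facts from \cite[Lemma 3.1 and the proof of Lemma 3.7]{Rob}: the variety $Y$ is irreducible of dimension $\binom{n+1}2$, and $X$ is smooth of that dimension at the Fermat tensor $\sum v_i^d$.

Boralevi, Draisma, Horobe\c t and Robeva \cite{BDHR} showed that all real points of $X$ are odeco. Koiran \cite{Koi} studied the complex case in terms of commuting slices. Biaggi, Draisma and Seynnaeve \cite{BDS} disproved the conjecture for $d=3$ and $n\geq12$. They also used cubics supported on isotropic subspaces, and our counterexamples apply that idea in higher order.

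Most of our work goes into part (1), which uses the Kempf--Weyman technique \cite{Wey}. Our parameter space is modeled on the variety of polar simplices, studied by Mukai \cite{Muk}, Ranestad and Schreyer \cite{RS}, and Jelisiejew, Ranestad and Schreyer \cite{JRS}. We prove directly the properties of it that we need.

\subsection{Tuples of tensors}
Some statements concern tuples $(T_1,\dots,T_\rho)$ of symmetric tensors of orders $d_i\geq2$. In that setting $R$ is the coordinate ring of the space of tuples, $I$ says that all slices of all the $T_i$ commute, and $Y$ is the closure of the set of tuples that are odeco in a common basis.

\subsection{Two standard tools}
The {\em acyclicity lemma} \cite{PS} implies the following. Over a regular ring, a complex $K_e\to\dots\to K_0$ of finite free modules that is exact outside a closed set of codimension at least $e$ has homology only in degree zero.

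We use {\em Bott's theorem} \cite[Chapter 4]{Wey} in this form. Let $\pi$ be the projection of a Grassmann bundle $\Gr(p,\mathcal V)$, with tautological subbundle $U$ and annihilator $U^\circ\subset\mathcal V^*$. Let $\mu,\nu$ be weakly decreasing integer sequences. If $\mu_i+\nu_l=i+l-1$ for some $i,l$, then $\RR\pi_*(S_\mu U\otimes S_\nu U^\circ)=0$. Otherwise the pairs $(i,l)$ with $\mu_i+\nu_l\geq i+l$ form the diagram of a partition $\delta$, and
$$\RR\pi_*(S_\mu U\otimes S_\nu U^\circ)=S_\gamma\mathcal V^*[-|\delta|].$$
The weakly decreasing sequence $\gamma$ has the entry $\delta_i-\mu_i$ in position $p+1-i+\delta_i$. Its other entries are, in order, the numbers $\nu_l-\delta'_l$, where $\delta'$ is the conjugate partition.

\section{Tensors with Commuting Slices}\label{sec:slices}
Let $T\in X$. The joint generalized eigenspaces of its slices are mutually orthogonal, and $T(exy)=0$ when $x,y$ lie in different ones. Hence $T$ is the sum of its restrictions to these spaces. In particular, the open set $X^\circ\subset X$ where some slice has $n$ distinct eigenvalues is a dense subset of $Y$.

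\begin{lemma}\label{stab}
Let $n<m$, let $v_1,\dots,v_m$ be the standard basis of $\C^m$, and put $T^0=\sum_{i>n}v_i^d$. If $X_{m,d}=Y_{m,d}$ as sets near $T^0$, then $X_{n,d}=Y_{n,d}$ as sets. If $X_{m,d}$ is reduced and Cohen--Macaulay at $T^0$, then $X_{n,d}$ is reduced and Cohen--Macaulay.
\end{lemma}
\begin{proof}
We show that
$$\psi:SO_m\times X_{n,d}\times\C^{m-n}\to X_{m,d},\qquad(g,T,\lambda)\mapsto g\Big(T+\sum_{i>n}\lambda_iv_i^d\Big)$$
is smooth at $(1,0,(1,\dots,1))$. Let $T'$ be a deformation of $T^0$ in $X_{m,d}$ over a local Artin algebra, with a given preimage $(g,T,\lambda)$ over a quotient algebra. Choose $e$ with $T^0_e=\mathrm{diag}(0,\dots,0,n+1,\dots,m)$. By Hensel's lemma, its eigenspaces lift uniquely to a decomposition into $T'_e$-stable free summands. They are orthogonal and stable under all slices, so $T'$ is the sum of its restrictions to them. Lifting the columns of $g$ to orthonormal bases of the summands gives a preimage of $T'$. This proves smoothness.

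Smooth maps are open and preserve reducedness and the Cohen--Macaulay property. Also, $\psi(g,T,\lambda)\in X_{m,d}^\circ$ implies $T\in X_{n,d}^\circ$. So both conclusions hold near $0$, and therefore on the whole cone $X_{n,d}$.
\end{proof}

If $u_1,u_2,\dots$ lie in an isotropic subspace, then any two slices of $T=\sum u_i^d$ have product zero, so $T\in X$. By Lemma \ref{stab}, the next two examples prove Theorem \ref{main}(2).

\begin{example}
Let $n=4$ and $d\geq8$. Take five pairwise independent vectors $u_i$ in an isotropic plane. The $u_i^4$ are linearly independent, and so are the $u_i^{d-4}$. Thus $T$ has rank $5$ as a bilinear form on $S^4V\times S^{d-4}V$. On $Y$ this rank is at most $4$.
\end{example}

\begin{example}\label{ex:six}
Let $n=6$ and $d\geq4$. Take six general vectors $u_i$ in an isotropic $3$-space. The slices of $T$ span the six-dimensional space $\langle u_i^2\rangle$ of nilpotent operators. Together with the identity they span a space of dimension $7$. On $Y$ this dimension is at most $6$.
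\end{example}

To bound $\dim X$, we use a basis $e_1,\dots,e_m$ of $\C^m$ in which $(e_i,e_j)$ is $1$ for $i+j=m+1$ and $0$ otherwise. We let $ab$ and $a\wedge b$ act by $x\mapsto(b,x)a\pm(a,x)b$. Tensors then become polynomials in the $e_i$, and their slices span the space of derivatives of order $d-2$. For $m=5$ put
$$p_1=e_1e_3,\quad p_2=e_2e_3,\quad p_3=\tfrac12e_3^2,\quad p_4=e_1e_4,\quad p_5=\tfrac12e_2^2.$$
These operators commute with $e_1^2$ and $e_1e_2$. Their nonzero brackets are
\begin{equation}\label{brackets}
[p_1,p_2]=[p_4,p_5]=e_1\wedge e_2,\quad[p_1,p_3]=[p_4,p_2]=e_1\wedge e_3,\quad[p_2,p_3]=e_2\wedge e_3.
\end{equation}

\begin{lemma}\label{local}
Let $2\leq m\leq5$. A commuting set of symmetric operators on $\C^m$, each with a single eigenvalue, lies in an $m$-dimensional space $\fb$ spanned by $1$ and a space of nilpotent operators. Let $\fb_d$ be the space of tensors of order $d\geq3$ with slices in $\fb$. One can take $\fb$ from one of the following families.
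\begin{enumerate}
\item[(I)] A family of dimension at most $\binom{m-1}2$. Here $\dim\fb_d\leq m$, and the tensors with nilpotent slices form a subspace of dimension at most $m-1$.
\item[(II)] A family of dimension $1$ for $m=4$, or $4$ for $m=5$. Here $\dim\fb_d\leq d+m-3$, and all tensors in $\fb_d$ have nilpotent slices.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtract scalars to make the operators nilpotent. They kill a common isotropic vector $e_1\neq0$: unless all are zero, take a vector in the image of a longest nonzero product. By induction on $e_1^\perp/e_1$, they lie in $\langle e_ie_j:i+j\leq m\rangle$ for a suitable basis. This space depends only on a complete isotropic flag, hence on $0,1,2,4$ parameters for $m=2,3,4,5$. For $m\leq3$ we obtain $\fb$, of type (I), by adding $1$.

For $m=4$ we have $[e_1e_3,e_2^2]\neq0$. So we may take $\fb=\langle1,e_1^2,e_1e_2,e_1e_3+ce_2^2\rangle$, of type (I), or $\fb=\langle1,e_1^2,e_1e_2,e_2^2\rangle$, of type (II). The latter depends only on the isotropic plane $\langle e_1,e_2\rangle$.

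For $m=5$ the bracket gives two skew forms on $\langle p_1,p_2,p_4,p_5\rangle$, one of them nondegenerate. So we may take $\fb=\langle1,e_1^2,e_1e_2\rangle\oplus U$ for a commuting plane $U$ in this space. If $p_5\notin U$, then \eqref{brackets} gives $U=\langle p_1+cp_5,\,p_4+cp_2+c'p_5\rangle$, which is type (I). If $p_5\in U$, then $U=\langle p_1,p_5\rangle$ after a change of basis in $\langle e_1,e_2\rangle$, which is type (II).

Order monomials lexicographically with $e_m>\dots>e_1$. Every quadratic divisor of the leading monomial of $T\in\fb_d$ is a leading monomial of $\fb$. In type (I) these are $e_1e_1,\dots,e_1e_m$, the last one coming from the identity. So the leading monomial of $T$ is $e_1^{d-1}e_i$, with $i<m$ if the slices are nilpotent.

In type (II), let $\chi(e)$ be the eigenvalue of $T_e$. For $x\in\langle e_1,e_2\rangle$ and $e'\in S^{d-3}V$, the expression $T(e'xyz)=\chi(e'y)(x,z)$ is symmetric in $y,z$. Taking $x=e_1$ and $x=e_2$ gives $\chi=0$. The possible leading monomials are now the $d+1$ monomials in $e_1,e_2$, together with $e_1^{d-1}e_3$ if $m=5$.
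\end{proof}

\begin{corollary}\label{dim}
Let $n=5$. If $d\leq7$, let $\Omega$ be the space of all tensors. Otherwise let $\Omega$ be the open set of tensors having a slice whose eigenvalues all have multiplicity at most $3$. Then $(X\cap\Omega)\setminus Y$ has dimension less than $15$.
\end{corollary}
\begin{proof}
Orthogonal decompositions of $V$ into spaces of dimensions $m_i$ depend on $10-\sum\binom{m_i}2$ parameters. By Lemma \ref{local}, the restriction of $T\in X\cap\Omega$ to a joint generalized eigenspace of dimension $m\geq2$ depends on fewer than $\binom{m+1}2$ parameters. The tightest case is type (II) with $m=4$, where the count is $d+2<10$. So the total is less than $15$ unless all $m_i=1$, and then $T$ is odeco.
\end{proof}

\begin{lemma}\label{low}
Let $n=5$. For any tuple of orders, $I$ and $I(Y)$ agree in degrees at most $5$.
\end{lemma}
\begin{proof}
For $l\leq5$, the ideal $J_l\subset\C[V^l]$ generated by the $(v_i,v_j)$ with $i<j$ is prime. This is a special case of \cite{CS}, and can be seen as follows. The frames without isotropic vectors form a smooth irreducible set of codimension $\binom l2$. Suppose that exactly $b\geq1$ vectors are isotropic, possibly zero. They span an isotropic $p$-space in the orthogonal complement of the others, which has some dimension $m\geq b$. For $p=0,1,2$ they depend on $0$, $b+m-2$, $2b+2m-7$ parameters. Since $p\leq b\leq m\leq5$ and $2p\leq m$, this is less than the expected number $bm-\binom b2$. So $J_l$ defines an irreducible, generically smooth complete intersection.

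For $0\neq\kappa\in\mathbb N^\rho$, let $T^\kappa$ be the multilinear form $(x,Z_1\cdots Z_{|\kappa|}y)$, where $\kappa_i$ of the $Z$'s are slices of $T_i$, each taken along a product of $d_i-2$ variable vectors. Modulo $I$ the order of the $Z$'s is irrelevant, so $x$ can be exchanged with any other argument. Thus, modulo $I$, the tensor $T^\kappa$ is symmetric, and its contraction with $T^{\kappa'}$ is $T^{\kappa+\kappa'}$. If $T_i=\sum_s\lambda_{is}v_s^{d_i}$, then $T^\kappa$ is the sum of the appropriate powers of the $v_s$ with coefficients $\lambda_s^\kappa=\prod_i\lambda_{is}^{\kappa_i}$.

Let $\phi\in I(Y)$ be homogeneous of degree at most $5$. Write it modulo $I$ as a sum of multilinear expressions $\Phi(T^{\kappa^1},\dots,T^{\kappa^l})$, one for each multiset $\{\kappa^1,\dots,\kappa^l\}$, with $\Phi$ symmetric in arguments that have equal $\kappa$. Consider a term with $l$ maximal. Evaluating $\phi$ at an odeco tuple and taking the coefficient of $\lambda_1^{\kappa^1}\cdots\lambda_l^{\kappa^l}$ shows that $\Phi$, viewed as a multihomogeneous polynomial in $v_1,\dots,v_l$, vanishes on orthonormal frames. Hence $\Phi\in J_l$. A factor $(v_i,v_j)$ contracts two of the arguments, so the term can be rewritten with fewer arguments. By descending induction on $l$, we get $\phi\in I$.
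\end{proof}

\section{A Free Complex in Five Variables}\label{sec:complex}
In this section $n=5$, and we fix orders $d_1,\dots,d_\rho\geq2$ with $\sum(d_i-1)\geq2$. We will construct a projective local complete intersection $\cM$ of dimension $10$, a line bundle $D$, and a vector bundle $\xi$ of rank $\sum(\dim S^{d_i}V-5)$ with a map $\xi\to\bigoplus S^{d_i}V$. The map defines a Koszul complex $\Lambda^\bullet\xi\otimes R$. Let $K$ be the minimal graded complex of free $R$-modules representing $\RR\Gamma(\cM,\Lambda^\bullet\xi\otimes D\otimes R)$. Base change to the origin gives
\begin{equation}\label{terms}
K_i=\bigoplus_kH^{k-i}(\cM,\Lambda^k\xi\otimes D)\otimes R(-k).
\end{equation}
Our goal is the following statement.

\begin{theorem}\label{complex}
The complex $K$ is exact outside $X$, and $K_i=0$ unless $0\leq i\leq\rk\xi-10$. Moreover, $K_0=\Lambda^2V\otimes R$, and the image of $K_1$ is contained in $IK_0$.
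\end{theorem}

We first construct $\cM$ and $\xi$. Then we estimate the groups in \eqref{terms} by pushing forward to a Grassmannian. All constructions are $SO(V)$-equivariant.

\subsection{The parameter space}
On $G=\Gr(2,V)$, let $F$ be the tautological bundle, and put
$$W=F^\perp,\qquad N=V/F=W^*,\qquad D=\det F^*\cong\det N.$$
On the bundle $\mathbb P(\fsl F)$ of lines $\ell\subset\fsl F$, let $\ell^\perp\subset\fsl F$ be the orthogonal complement for the trace form. Let $\cH$ be the divisor on which $(ax,y)=(x,ay)$ for all $a\in\ell$ and $x,y\in F$. Its ideal sheaf is $\ell\otimes D^{-1}$. It is a $\mathbb P^1$-bundle over $G$, except over the threefold of isotropic planes. Hence $\cH$ is integral of dimension $7$.

On $\cH$, let $\cP$ be the bundle of symmetric operators that preserve $F$ and act on it by an element of $\C\oplus\ell$. Let $C\subset S^2F$ be the kernel of $a\otimes1-1\otimes a$, for $a\in\ell$. We have exact sequences
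\begin{equation}\label{PC}
0\to S^2W\to\cP\to\cO\oplus\ell\to0,\qquad0\to C\to S^2F\to(\ell\otimes D)^{-1}\to0,
\end{equation}
and $C\cong\ell^\perp\otimes D^{-1}$. The operators in $C$ commute with $\cP$. They lie in $\cP$, because $\C\oplus\ell$ is its own centralizer in $\mathfrak{gl}F$. So $P=\cP/(\cO\cdot1\oplus C)$ is a vector bundle of rank $5$, with $\det P^*=D^2$, and the commutator defines a map $\Lambda^2P\to\Lambda^2W$.

\begin{definition}
Let $\cM\subset\Gr(2,P)$ be the zero scheme of $\Lambda^2U\to\Lambda^2W$, where $U$ is the tautological bundle. Let $\pi:\cM\to\cH$ be the projection, let $\eta=(P/U)^*$, and let $\fa\subset\cP$ be the preimage of $U$. Thus $\fa$ is a rank $5$ bundle of commuting symmetric operators.
\end{definition}

An invariant open condition on $\cH$ or $\cM$ holds everywhere if it holds at the fixed points of a Borel subgroup of $SO(V)$. The only such point of $\cH$ is the point $o$ where $F=\langle e_1,e_2\rangle$ and $\ell$ is spanned by the nilpotent map $e_2\mapsto e_1$. There $C=\langle e_1^2,e_1e_2\rangle$, and $P$ has the basis $p_1,\dots,p_5$, with distinct weights. The two simple root vectors act, up to scalars, by $p_2\mapsto p_1$ and by $p_3\mapsto p_2\mapsto p_5$, $p_4\mapsto p_1$. So the fixed points of $\cM$ are
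\begin{equation}\label{fixed}
U=\langle p_1,p_4\rangle\qquad\text{and}\qquad U=\langle p_1,p_5\rangle.
\end{equation}

\begin{lemma}\label{jacobi}
The scheme $\cM$ is a local complete intersection of dimension $10$. On $\cH$, the commutator and the trace give an exact sequence
$$0\to\Lambda^3P\to\Lambda^2W\otimes P\to S^2W\to\cO\to0.$$
\end{lemma}
\begin{proof}
The three skew forms on $P$ are independent at $o$, hence everywhere. The Pl\"ucker ring is factorial, so all fibers of $\pi$ have dimension at most $4$. Off a divisor of $\cH$, the plane $F$ is nondegenerate and $P$ is the space of symmetric $3\times3$ matrices modulo scalars. A point of $\mathbb P(P)$ then lies on exactly one commuting plane, except on the surface of rank one matrices, where it lies on a pencil. So these fibers have dimension $3$, and $\cM$ has the expected dimension $10$.

The sequence is a complex by the Jacobi identity, and its terms have ranks $10,15,6,1$. We check the ranks of the maps at $o$. Writing $ij$ for $p_i^*\wedge p_j^*$, the three skew forms are $12+45$, $13+42$ and $23$. Their products with $P^*$ include $123$, $234$, $235$, $124$, $125$, $145$, $245$, $134$, and modulo these $345$ and $135$. So the first map is injective. The brackets $[e_i\wedge e_3,e_je_3]$ for $i\leq2$, $j\leq3$ span a space of dimension $5$. Finally, $p_3$ has nonzero trace.
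\end{proof}

\subsection{The vector bundle}
Let $d\geq2$. Let $\tilde\zeta_2\subset F\otimes V$ be the preimage of $\ell^\perp\subset F\otimes F^*$. On $\cH$ it contains $\Lambda^2F$, and its image $\zeta_2\subset S^2V$ is the annihilator of $\cP$. Multiplying by $S^{d-2}V$ gives subsheaves $\tilde\zeta_d\subset F\otimes S^{d-1}V$ and $\zeta_d\subset S^dV$.

If $x\in F$ is not an eigenvector of $\ell$, then $\ell^\perp x=F$. Hence $\ell^\perp\otimes S^{d-2}F^*\to F\otimes S^{d-1}F^*$ is injective on every fiber. With $\cE_d=S^dV/\zeta_d$, we obtain exact sequences of vector bundles
\begin{gather}
0\to F\otimes(W\cdot S^{d-2}V)\to\tilde\zeta_d\to\ell^\perp\otimes S^{d-2}F^*\to0,\label{z1}\\
0\to\Lambda^2F\otimes S^{d-2}V\to\tilde\zeta_d\to\zeta_d\to0,\label{z2}\\
0\to\ell^\perp\otimes S^{d-2}F^*\to F\otimes S^{d-1}F^*\to\cE_d\to S^dN\to0.\notag
\end{gather}
The dual $\cE_d^*$ consists of the tensors with slices in $\cP$. In particular $P^*\subset\cE_2$.

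Since $\Lambda^2W\otimes D=N$, the commutator gives a map $P\otimes D\to P^*\otimes N$. We claim that $F\cdot P^*=0$ in $\cE_3$, and that the composite $P\otimes D\to P^*\otimes N\to\cE_3$ is zero. As $\cH$ is integral, it suffices to check this at a general point. There $\ell$ has orthonormal eigenvectors $v_1,v_2$, and $\cE_3^*=\langle v_1^3,v_2^3\rangle\oplus S^3W$. The first claim holds because slices along $F$ lie in $C=\langle v_1^2,v_2^2\rangle$. The second says that $\sum_i[Z,T_{w_i}]\wedge w_i=0$ for $Z\in S^2W$, $T\in S^3W$ and an orthonormal basis $w_i$ of $W$. This holds because the sum antisymmetrizes two indices of $T$.

On $\cM$ we get a map $U\otimes D\to\eta\otimes N$, which is a $3\times2$ matrix of linear forms. It has generic rank $2$ over every point of $\cM$. Indeed, the coefficient of $e_1\wedge e_2$ in \eqref{brackets} is a skew form with radical $\C p_3$, and $p_3$ lies in neither plane \eqref{fixed}. So the sequence
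\begin{equation}\label{HB}
0\to U\otimes D\otimes S^{d-3}N\to\eta\otimes S^{d-2}N\to\cK_d\to0
\end{equation}
defines a vector bundle $\cK_d$, and the two claims give a map $\cK_d\to\cE_d$.

\begin{definition}
Let $\xi_d=S^dV\times_{\cE_d}\cK_d$, which is an extension of $\cK_d$ by $\zeta_d$. Put $\xi=\bigoplus\xi_{d_i}$.
\end{definition}

The bundle $\xi_d$ has rank $\dim S^dV-5$, and $\xi_2$ is the annihilator of $\fa$. Multiplication lifts to a surjection $\xi_2\otimes S^{d-2}V\to\xi_d$. Therefore the zero scheme of the Koszul complex parametrizes points of $\cM$ together with tuples whose slices lie in $\fa$. It maps to the scheme $X$.

We also need determinants, which we write additively. Put $u=\det U^*$ and $L=\det\fa^*=2D+u-\ell$. The sequences above give
$$\det\cE_d=\left(\tbinom{d+2}3+d-2\right)D-(d-1)\ell,\qquad\det\cK_d=(d-1)(2D-u)+\left(3\tbinom d3-2\tbinom{d-1}3\right)D.$$
By adjunction, $\omega_\cH=2\ell-4D$ and $\omega_\cM=\omega_\cH+(4D-5u)+(3u-2D)$. Hence
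\begin{equation}\label{det}
\det\xi_d^*=L^{d-1},\qquad\omega_\cM=D^2\otimes L^{-2}.
\end{equation}

\subsection{Vanishing of cohomology}
For a complex $B$ on $\cH$ or $\cM$, write $\HH_i(B)=\HH^{-i}(B\otimes D)$. We say that a complex is {\em built from} a list of objects if it is obtained from them by finitely many extensions and direct summands in the derived category. If $\HH_i$ vanishes on the list, then it vanishes on everything built from it.

\begin{definition}
A {\em monomial of length $h$} is a tensor product, on $\cH$, of any number of copies of $F^*$ and $N$, and of $h$ factors taken from
$$F\otimes W[1],\quad F[1],\quad\ell^\perp[1],\quad W[1],\quad\ell\otimes D[1],\quad\cO[1].$$
The last three kinds of factor are called {\em light}.
\end{definition}

\begin{lemma}\label{base}
Let $B$ be a monomial of length $h$.
\begin{enumerate}
\item[(a)] $\HH_i(B)=0$ for $i<0$. If $h\geq1$, then also $\HH_0(B)=0$.
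\item[(b)] If $h\geq4$ and $B$ has a light factor, then $\HH_1(B)=0$.
\item[(c)] If $h\geq6$, then $SO(V)$ acts trivially on $\HH_1(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{We begin on $G$.} Let $\tau\in\{0,1\}$. Consider a tensor product of $D^\tau$, of $f$ copies of $F$, of $w$ copies of $W$, and of copies of $F^*$ and $N$. Its summands are bundles $S_\mu F\otimes S_\nu W\otimes D^\tau$, where the positive entries of $\mu$ and $\nu$ sum to at most $f$ and $w$. Suppose that a summand has cohomology in degree $j=|\delta|\geq1$. Then $\mu_i+\nu_l\geq i+l+\tau$ for $(i,l)\in\delta$. Adding these inequalities over the corners of $\delta$ gives the following conditions.
$$\begin{array}{c|l||c|l}
\delta&&\delta&\\\hline
(1)&f+w\geq2+\tau&(3,1)&f+w\geq7+2\tau\\
(2)&f+\lfloor w/2\rfloor\geq3+\tau&(2,2)&\lfloor f/2\rfloor+\lfloor w/2\rfloor\geq4+\tau\\
(1,1)&\lfloor f/2\rfloor+w\geq3+\tau&(3,2)&f+\lfloor2w/3\rfloor\geq8+2\tau\\
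(3)&f+\lfloor w/3\rfloor\geq4+\tau&(3,3)&\lfloor f/2\rfloor+\lfloor w/3\rfloor\geq5+\tau\\
(2,1)&f+w\geq6+2\tau&&
\end{array}$$
For $\delta=(3,1)$ the inequality is strict when $f<4+\tau$, since then $\nu_2\geq\nu_3\geq1$. If $f,w\leq t$, we read off:
\begin{enumerate}
\item[(A)] $t\geq j+\tau$.
\item[(B)] If $t=j+\tau$ and $j\geq3$, then $f=t$.
\item[(C)] If $t=j+\tau$ and $j\geq5$, then the cohomology is a trivial representation.
\end{enumerate}
In (C) with $\tau=0$, the inequalities force $\mu=\delta$ and $\nu=\delta'$, so $\gamma=0$. With $\tau=1$ they force $j=5$, $\mu=(3,3)$ and $\nu=(2,2,2)$, and this summand has no cohomology.

\textit{Next we push $B\otimes D$ forward to $G$.} Let $B$ have $r$ factors $\ell\otimes D[1]$ and $s$ factors $\ell^\perp[1]$. On $\mathbb P(\fsl F)$, the sheaf $\cO_\cH$ is built from $(\ell\otimes D^{-1}[1])^{\otimes\epsilon}$ with $\epsilon=0,1$. Apply Bott's theorem to $\ell^{r+\epsilon}\otimes S_\sigma\ell^\perp$, where $\sigma$ is a partition of $s$. There is an $\RR^0$ only if $r=s=\epsilon=0$. An $\RR^1$ or an $\RR^2$ has, respectively,
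$$\gamma=(\sigma_1-1,\,1-r-\epsilon,\,\sigma_2)\qquad\text{or}\qquad\gamma=(\sigma_1-1,\,\sigma_2-1,\,2-r-\epsilon),$$
and $\gamma$ must be weakly decreasing. Since $\Lambda^2\fsl F\cong\fsl F$ and $\Lambda^3\fsl F\cong\cO$, the result is a summand of $(F\otimes F^*)^{\otimes(\gamma_1-\gamma_3)}$. So we obtain summands of shifted products of the kind above, with these parameters.
$$\begin{array}{c|l|c|c|c|c}
&&\text{shift}&f\leq&w\leq&\tau\\\hline
1&\RR^0&h&h&h&1\\
2&\RR^1,\ r=0,\ \epsilon=1&h&h-1&h-1&0\\
3&\RR^1,\ r=0,\ \epsilon=0&h-1&h-1&h-2&1\\
4&\RR^1,\ r=1,\ \epsilon=0&h-1&h-2&h-2&1\\
5&\RR^2,\ r\geq\epsilon&h-2+\epsilon&h-3+\epsilon&h-3+\epsilon&1\\
6&\RR^2,\ r=0,\ \epsilon=1&h-1&h-4&h-4&0
\end{array}$$
Surplus powers of $D$ have been absorbed into the copies of $F^*$. In row 6 we used $\sigma_2\geq2$. In row 3 we used $s\geq2$, which also gives $\mu_1+\mu_2\leq h-2$. In rows 1--3, a light factor lowers the bound on $f$ by one.

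Cohomology in degree $j$ contributes to $\HH_i(B)$, where $i$ is the shift minus $j$. The shift is positive for $h\geq1$, because $w\geq0$, and it is at least $2$ for $h\geq4$. This disposes of $j=0$. For $j\geq1$, (A) gives $i\geq1$ in rows 1--3 and $i\geq2$ in rows 4--6. This proves (a).

Now let $i=1$ and $h\geq4$. In rows 1 and 2 we have $j=h-1\geq3$, and (B) rules out a light factor. In row 3 a light factor would give the bounds of row 4. This proves (b). For $h\geq6$, (C) applies except in row 3 with $h=6$ and $j=4$. There both possible shapes $\delta$ require $\mu_1+\mu_2+w\geq9$, whereas this sum is at most $8$. This proves (c).
\end{proof}

\begin{lemma}\label{fiber}
We have $\RR\pi_*\cO_\cM=\cO_\cH$. If $a+b\geq1$, then $\RR\pi_*\big(\eta[1]^{\otimes a}\otimes(U\otimes D[2])^{\otimes b}\big)$ is built from monomials of two kinds: those of length at least $2$ with a factor $\cO[1]$, and those of length at least $a+b-2$ with a light factor.
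\end{lemma}
\begin{proof}
\textit{We first show that each of the objects}
\begin{equation}\label{three}
P^*[1],\qquad\Lambda^3P^*[1],\qquad P\otimes D[1]
\end{equation}
\textit{is built from monomials with a light factor.} The functional $Z\mapsto\mathrm{tr}(Z|_W)$ kills $C$ but not $1$, so $P^*$ is a summand of $(\cP/C)^*$. The latter is the quotient by $\zeta_2$ of the annihilator of $C$ in $S^2V$. By \eqref{PC}, that annihilator is an extension of $\ell\otimes D$ by $(W\otimes V)/\Lambda^2W$. So $P^*[1]$ is built from $\ell\otimes D[1]$, $W[1]$, $\Lambda^2W[2]$ and $\zeta_2[1]\otimes\cO[1]$, and $\zeta_2[1]$ is built from monomials by \eqref{z1} and \eqref{z2}. By Lemma \ref{jacobi}, $\Lambda^3P^*[1]$ is built from $\Lambda^2N\otimes P^*[1]$, $S^2N[2]$ and $\cO[3]$. By \eqref{PC}, $P\otimes D[1]$ is built from $\ell\otimes D[1]$, $\ell^\perp[2]$ and $S^2W\otimes D[1]$, the last being a summand of $\Lambda^2N\otimes W[1]$.

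\textit{Now we apply Bott's theorem on $\Gr(2,P)$.} Resolve $\cO_\cM$ by its Koszul complex. We have to push forward
$$S_\mu U\otimes S_\nu\eta\otimes D^b\otimes\Lambda^j(\Lambda^2N)\,[a+2b+j],\qquad0\leq j\leq3,$$
where $\mu,\nu$ are partitions with $|\nu|=a$, $|\mu|=b+2j$ and $\mu_1\leq s:=b+j$. If $a=b=0$ and $j\geq1$, then $\mu_1+\nu_j=j$ and the result is zero. This gives the first statement.

Let $a+b\geq1$. A nonzero result has $\delta\neq\emptyset$, and equals $S_\gamma P^*\otimes D^b\otimes\Lambda^j(\Lambda^2N)[g]$ with $g=a+2b+j-|\delta|$. Split $\gamma$ into columns, and use $\Lambda^2P^*\subset P^*\otimes P^*$, $\Lambda^4P^*=P\otimes D^2$ and $\Lambda^5P^*=D^2$. This shows that the result is a summand of a product of $c=\gamma_1+\gamma_2-\gamma_3-\gamma_5$ objects from \eqref{three} with
\begin{equation}\label{rest}
D^{\gamma_4+\gamma_5+b}\otimes\Lambda^j(\Lambda^2N)\,[g-c].
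\end{equation}
Since $|\gamma|=a-b-2j$, we have
$$g-c=2\gamma_3+\gamma_4+2\gamma_5+3s-|\delta|.$$

\underline{Case 1: $\gamma_5\geq0$.} Since $\delta_1\geq1$, we have $\gamma_3\geq\gamma_{2+\delta_1}=\delta_1-\mu_1\geq\delta_1-s$. Therefore
$$g-c\geq(\delta_1-\delta_2)+s+\gamma_4+2\gamma_5\geq0.$$
If $g=c$, then $s=\gamma_4=0$ and $\delta_1=\delta_2$. As $\gamma_{2+\delta_1}=\delta_1>0$, we get $\delta=(1,1)$, so $g=a+b-2$ and $c\geq\gamma_3-\gamma_4=1$. If $c=0$ and $g=1$, then $\gamma=0$ and $s\leq1$, so $a+b=2s\leq2$. In every other situation $g>c$ and $g\geq2$.

\underline{Case 2: $\gamma_5<0$.} Then $\delta_1=3$ and $\gamma_5=3-\mu_1\geq3-s$. If $\delta_2=3$, then $\gamma_3\geq\gamma_4=3-\mu_2$, so
$$g-c\geq9-2\mu_1-3\mu_2+3s\geq9-2j\geq3,\qquad\gamma_4+\gamma_5+b=6-2j\geq0.$$
If $\delta_2<3$, then $\gamma_3\geq\gamma_4=\nu_3-1\geq-1$, so
$$g-c\geq1-\gamma_5\geq2,\qquad\gamma_4+\gamma_5+b\geq2-j.$$

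As $\Lambda^3(\Lambda^2N)=D^2$, in both cases \eqref{rest} is a summand of a product of copies of $N$ and $g-c\geq0$ copies of $\cO[1]$. So all monomials that arise have length at least $g$. They are of the first kind when $g>c$ and $g\geq2$, and of the second kind in the two exceptional situations of Case 1.
\end{proof}

By \eqref{z1} and \eqref{z2}, the object $\xi_2[1]$ is built from the {\em primary blocks}
$$F\otimes W[1],\qquad\ell^\perp[1],\qquad\Lambda^2F[2],\qquad\eta[1].$$
Resolve $W\cdot S^{d-2}V$ and the symmetric powers of $F^*=V/W$ and $N=V/F$ by Koszul complexes. Then \eqref{z1}, \eqref{z2} and \eqref{HB} show that the cone of $\xi_2\otimes S^{d-2}V[1]\to\xi_d[1]$ is built from the {\em secondary blocks}. These are the shifts by $i+1$, for $i\geq1$, of
$$F\otimes\Lambda^{i+1}W,\qquad\ell^\perp\otimes\Lambda^iW,\qquad\eta\otimes\Lambda^iF,\qquad U\otimes D\otimes\Lambda^{i-1}F.$$
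Consequently $\Lambda^k\xi[k]$ is built from products of $k$ blocks. Also, $\fa^*$ is built from $\cO$ and $\xi_2[1]$.

\begin{lemma}\label{blocks}
Let $B$ be a tensor product of $k$ blocks on $\cM$.
\begin{enumerate}
\item[(a)] $\HH_i(B)=0$ for $i<0$. If $k\geq1$, then also $\HH_0(B)=0$.
\item[(b)] If $k\geq6$, then $SO(V)$ acts trivially on $\HH_1(B)$. If moreover some block is secondary, then $\HH_1(B)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product is a summand of $\pi^*B'\otimes\eta[1]^{\otimes a}\otimes(U\otimes D[2])^{\otimes b}$, where $B'$ is a monomial of length at least $k-a-b$. If $a=b=0$, apply Lemma \ref{base}, noting that a secondary block contributes a light factor $W[1]$. Otherwise apply Lemma \ref{fiber} and tensor with $B'$. Monomials of the first kind have $\HH_i=0$ for $i\leq1$, by Lemma \ref{base}(a). Those of the second kind now have a light factor and length at least $k-2$, so Lemma \ref{base}(a),(b) applies.
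\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Outside $X$ the Koszul complex is exact, and hence so is $K$. By \eqref{terms} and Lemma \ref{blocks}(a), we have $K_i=0$ for $i<0$, and $K_0$ is generated by $H^0(\cM,D)=H^0(G,D)\cong\Lambda^2V$. By \eqref{det}, the group $H^{k-i}(\Lambda^k\xi\otimes D)$ is Serre dual to
$$H^{10-k+i}\big(\Lambda^{\rk\xi-k}\xi\otimes L^{\sum(d_s-1)-2}\otimes D\big).$$
The exponent of $L$ is nonnegative, and $L$ is a summand of $(\fa^*)^{\otimes5}$. So Lemma \ref{blocks}(a) shows that this group vanishes for $i>\rk\xi-10$.

It remains to study the image of $K_1$. Take a tuple that is odeco in a basis $v_1,\dots,v_5$. The diagonal operators, together with any plane $F=\langle v_i,v_j\rangle$, give a point of the zero scheme of the Koszul complex. Evaluation at this point is defined on $H_0(K)$, so it kills the image of $K_1$. The ten vectors $v_i\wedge v_j$ span $\Lambda^2V$. Hence the image of $K_1$ lies in $I(Y)K_0$. By Lemma \ref{low}, the generators of $K_1$ of degree at most $5$ map into $IK_0$.

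For the other generators, put $E=\bigoplus S^{d_i-2}V$. Let $K'$, over the ring $R'$ with commutator ideal $I'$, be our complex for $\dim E$ symmetric matrices. It comes from the bundle $\xi_2\otimes E$, and we choose it equivariantly, with $SO(V)$ acting {\em trivially} on $E$. Taking slices gives a map $R'\to R$ that sends $I'$ into $I$. The surjection $\xi_2\otimes E\to\xi$ induces a map $K'\otimes_{R'}R\to K$, which is the identity on $K_0$.

Let $k\geq6$. The cone of $(\xi_2\otimes E)^{\otimes k}[k]\to\xi^{\otimes k}[k]$ is built from products of $k$ blocks of which at least one is secondary. By Lemma \ref{blocks}(b), the map
$$\HH_1\big(\Lambda^k(\xi_2\otimes E)[k]\big)\to\HH_1\big(\Lambda^k\xi[k]\big)$$
is therefore surjective, and its source is a trivial representation. So the generators of $K_1$ of degree $k$ can be chosen as images of invariant elements of $K_1'$.

Such an element maps to an invariant of $\Lambda^2V\otimes R'$, that is, to an equivariant polynomial map from tuples of symmetric matrices to skew matrices. It is also equivariant for $O(V)=SO(V)\times\{\pm1\}$. By the first fundamental theorem \cite{Pro}, it is a combination of words in the matrices, with invariant coefficients. Being skew, it is a combination of differences between a word and its reverse. Its entries thus lie in $I'$, and its image lies in $IK_0$.
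\end{proof}

\section{The Odeco Variety}\label{sec:odeco}
We can now prove Theorem \ref{main}(1). We treat $n\leq5$ first, and then reduce the case $(6,3)$ to five variables.

\begin{proof}[Proof of Theorem \ref{main}(1) for $n\leq5$]
Take one tensor of order $d$ in five variables, and work on the open set $\Omega$ of Corollary \ref{dim}. There $X$ has codimension $e=\dim S^dV-15$. By Theorem \ref{complex} and the acyclicity lemma, $K$ is a free resolution of $M=H_0(K)$ of length at most $e$. Hence $M$ is Cohen--Macaulay, and all its associated primes have codimension $e$. By Corollary \ref{dim}, the only one is $I(Y)$.

The slices of the Fermat tensor span the diagonal operators. So the zero scheme of the Koszul complex has only ten points over this tensor, and it is finite over a neighborhood of it in $X$. There it has the expected dimension $15$. As $\cM$ is Cohen--Macaulay, the Koszul complex resolves its structure sheaf, which is killed by $I$. Thus $IM$ vanishes at the generic point of $Y$, and so $IM=0$ on $\Omega$.

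By Theorem \ref{complex}, it follows that $M=\Lambda^2V\otimes R/I$ on $\Omega$. Therefore $X\cap\Omega$ is Cohen--Macaulay and is supported on $Y$. It is smooth at the Fermat tensor, so it is reduced. This settles $n=5$ and $d\leq7$. The cases $n\leq4$ follow from Lemma \ref{stab} with $m=5$, because $T^0\in\Omega$ if $d\leq7$ or $n\leq3$.
\end{proof}

\subsection{Cubics in six variables}
Let $V=\C^5$. Consider the $55$-dimensional space of triples $(T,A,b)$, consisting of a symmetric tensor of order $3$, a symmetric operator and a vector. Let $X'$ be the subscheme defined by
\begin{equation}\label{flat}
[T_x,T_y]=0,\qquad[T_x,A]=0,\qquad A^2=T_b\qquad(x,y\in V).
\end{equation}

\begin{lemma}\label{limit}
The scheme $X'$ is integral and Cohen--Macaulay, of dimension $20$.
\end{lemma}
\begin{proof}
\textit{We first count dimensions.} Split $V$ into joint generalized eigenspaces of $A$ and the slices. The triples that split into lines form an irreducible family of dimension $20$, since each line contributes a quadric cone of dimension $2$. On a summand of dimension $m\geq2$ we use Lemma \ref{local}. If some slice $T_x$ is invertible, then $b=T_x^{-1}A^2x$. Otherwise all slices are nilpotent, and so is $A$. Thus a given $\fb$ allows at most $3m-2$ parameters in type (I), and $3m-1$ in type (II). Adding the parameters of $\fb$ gives fewer than $\binom m2+2m$. As in Corollary \ref{dim}, the rest of $X'$ has dimension less than $20$.

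\textit{Next we construct a resolution.} Apply Section \ref{sec:complex} to the pair $(T,A)$, so that $\xi=\xi_3\oplus\xi_2$ has rank $40$. At the two points \eqref{fixed}, Lemma \ref{local} shows that the cokernel of $\xi_3\to S^3V$ has dimension at most $5$. Hence $\xi_3$ is a subbundle. So the triples with $A$ and all $T_x$ in $\fa$, and with $b$ arbitrary, form a vector bundle $\cZ$ over $\cM$, whose structure sheaf is resolved by $\Lambda^\bullet\xi$. Since $I$ vanishes on $\cZ$, Theorem \ref{complex} gives
$$H^0(\cZ,D)=\Lambda^2V\otimes(R/I)[b].$$

The first map of Lemma \ref{jacobi} is injective on fibers, so no fiber of $P$ contains a commuting $3$-space. Thus $P/U\to U^*\otimes\Lambda^2W$ is injective on fibers, and $\fa$ is its own centralizer in $\cP$ after any base change. On $\cZ$, the operator $A^2$ lies in $\cP$ and commutes with $\fa$. Therefore $A^2-T_b$ is a section of $\fa$. Form its Koszul complex, and let $K^+$ be the minimal free complex over $R[b]$ representing $\RR\Gamma(\cZ,\Lambda^\bullet\fa^*\otimes D)$. It is exact outside $X'$.

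By Lemma \ref{blocks}(a), the bundles $\Lambda^q\fa^*\otimes D$ have no higher cohomology on $\cZ$, and $H^1(\cZ,\xi_2\otimes D)=0$. So $S^2V\otimes H^0(\cZ,D)\to H^0(\cZ,\fa^*\otimes D)$ is onto. It follows that $K_i^+=0$ for $i<0$, and that $H_0(K^+)=\Lambda^2V\otimes\C[X']$.

The space of generators of $K_i^+$ is filtered by subquotients of the groups $H^{k+q-i}(\cM,\Lambda^k\xi\otimes\Lambda^q\fa^*\otimes D)$. By \eqref{det}, these are dual to
$$H^{10-k-q+i}(\cM,\Lambda^{40-k}\xi\otimes\Lambda^{5-q}\fa^*\otimes D),$$
and vanish for $i>30+q$ by Lemma \ref{blocks}(a). So $K^+$ has length at most $35$, the codimension of $X'$. By the acyclicity lemma, $X'$ is Cohen--Macaulay of pure dimension $20$. The dimension count now shows that it is irreducible.

\textit{Finally we check reducedness.} For $T$ near the Fermat tensor, the first two sets of equations in \eqref{flat} define a vector bundle of rank $5$ over a smooth variety of dimension $15$. The third determines $b$. So an open part of $X'$ is a closed subscheme of a smooth variety of the same dimension, and hence is smooth. Being Cohen--Macaulay and irreducible, $X'$ is reduced.
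\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) for $(n,d)=(6,3)$]
Write $\C^6=V\oplus\C v$, with $v$ a unit vector orthogonal to $V$. A cubic $\widehat T$ is given by $(T,A,b,\lambda)$, where
$$\widehat T_x=\begin{pmatrix}T_x&Ax\\(Ax)^t&(b,x)\end{pmatrix}\quad(x\in V),\qquad\widehat T_v=\begin{pmatrix}A&b\\b^t&\lambda\end{pmatrix}.$$
Among the blocks of the commutators are
$$[T_x,T_y]+Ax\wedge Ay,\qquad[T_x,A]+Ax\wedge b,\qquad(T_b-A^2)x+\lambda Ax-(b,x)b.$$
Give $T,A,b,\lambda$ the weights $0,1,2,3$. The parts of lowest weight in these expressions are the equations \eqref{flat}. So the initial ideal of $I$ contains the ideal of $X'\times\C$, which is prime of dimension $21$ by Lemma \ref{limit}. Since $\dim X\geq\dim Y=21$, the two ideals are equal. Primality and the Cohen--Macaulay property pass from an initial ideal to the ideal itself. Thus $R/I$ is a Cohen--Macaulay domain of dimension $21$, and $I=I(Y)$.
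\end{proof}

\subsection{The remaining cases}
The table combines Theorem \ref{main} with the counterexamples of \cite{BDS}. An entry ``false'' means that $I$ does not even define $Y$ as a set.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
&$n\leq3$&$n=4,5$&$n=6$&$7\leq n\leq11$&$n\geq12$\\\hline
$d=3$&true&true&true&open&false \cite{BDS}\\\hline
$4\leq d\leq7$&true&true&false&false&false\\\hline
$d\geq8$&true&false&false&false&false\\\hline
\end{tabular}
\end{center}

We do not decide whether $I$ is prime for cubics with $7\leq n\leq11$. Our construction does not extend directly to them. It places all slices in an $n$-dimensional commuting space that contains the identity, and by Example \ref{ex:six} larger commuting spaces exist once $n\geq6$.

\end{document}
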